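\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bd}{\mathbf d}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Entropy criterion and instability of warped Freund--Rubin compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study de Sitter compactifications of Einstein gravity with a cosmological constant and a $q$-form flux. For any closed internal manifold and any warp factor, we prove that the number of scalar tachyons equals the number of directions in which the de Sitter entropy increases at fixed flux. We apply this criterion to the oblate warped solutions, whose stability has been inferred numerically from $\mathrm{SO}(q)$-invariant perturbations. We prove that all of them are unstable, in every dimension and however strong the warping, to a quadrupole mode that breaks $\mathrm{SO}(q)$. Solutions whose warp factor has two or more extrema between the poles have a dipole instability. Finally, no warped solution of any symmetry is stable near the point where the warped branch meets the round one. This excludes the second-order phase transition proposed at that point.
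\end{abstract}

\maketitle

\section{Introduction and summary}

A higher-dimensional model of inflation or dark energy needs a de Sitter solution whose extra dimensions are stable. The simplest test case is the Freund--Rubin (FR) model \cite{FR} with a positive cosmological constant, in which a $q$-form flux supports the product $\mathrm{dS}_p\times S^q$. The radius of the sphere is unstable at large Hubble rate. For $q\ge4$ its quadrupole ($l=2$) deformations are unstable at small Hubble rate \cite{BDM,Martin,HLZ}.

Kinoshita \cite{Kinoshita} found a branch of warped solutions which crosses the FR branch at the $l=2$ threshold. We call this crossing the branch point. Kinoshita and Mukohyama \cite{KM} computed the entropy and the scalar spectrum of that branch numerically for $p=q=4$. On the low Hubble side, where the internal space is oblate, they found larger entropy than on the FR branch and no tachyon. They concluded that the oblate solutions are stable and that thermodynamic and dynamical stability agree, as in the Gubser--Mitra conjecture \cite{GM}. They also proposed a second-order transition between the two branches.

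Later work constructed branches for other $q$ and $l$, both perturbatively \cite{Lim} and numerically \cite{Lim,DZ}. Nonlinear evolutions of unstable solutions were found in some cases to settle on the warped branch \cite{CEJ}. All these studies impose $\mathrm{SO}(q)$ symmetry, and whether the warped solutions are true minima or saddle points was noted as open in \cite{BD}. To our knowledge the agreement between the two kinds of stability has also remained, for warped solutions of this model, a numerical observation.

In this paper we remove the symmetry assumption on the perturbations and treat both questions analytically. Throughout, $p\ge3$, the external space is de Sitter, the flux is nonzero, and the internal manifold $M$ is smooth, closed, connected and oriented. A tachyon is a scalar Kaluza--Klein (KK) mode with negative mass squared, and ``stable'' means free of tachyons. We prove the following.
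\begin{itemize}
\item[(i)] For every solution, with any $q\ge2$, any topology and any warping, the number of tachyons equals the number of positive directions of the Hessian of the de Sitter entropy at fixed total flux.
\item[(ii)] For $q\ge3$, every oblate solution has at least $(q-1)(q+2)/2$ tachyons, which form a quadrupole of $\mathrm{SO}(q)$. Here \emph{oblate} means that the solution is $\mathrm{SO}(q)\times\mathbb Z_2$ invariant on $S^q$, with a warp factor that decreases from each pole to the equator.
\item[(iii)] For $q\ge3$, every $\mathrm{SO}(q)$-invariant warped solution on $S^q$ whose warp factor has at least two extrema between the poles has at least $q$ tachyons, which form a dipole.
\item[(iv)] For $q\ge4$, every warped solution sufficiently close to the branch point is unstable, whatever its symmetry.
\end{itemize}
Thus the correlation observed in \cite{KM} holds in general, but the branch identified there as stable is unstable throughout its de Sitter range. For $p=q=4$ it has at least nine tachyons. There is no conflict with the spectrum computed in \cite{KM}, since these modes lie outside the sector examined there.

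Our method builds on several earlier ideas. An off-shell potential in which the Hamiltonian constraint fixes the warp factor is due to Giddings and Maharana \cite{GiM} and Douglas \cite{Douglas}, and the associated kinetic terms were studied in \cite{DT}. Result (i) is an analogue of the Hollands--Wald criterion for black holes \cite{HW}. The mechanism behind (iv), that a cubic invariant destabilizes small bifurcating solutions, is known from equivariant bifurcation theory \cite{IG} and from nematic liquid crystals. It gives no information at finite amplitude, whereas (ii) and (iii) need no small parameter.

Section~\ref{sec:FR} describes the backgrounds. Section~\ref{sec:dyn} gives a variational principle for the scalar masses. In Sec.~\ref{sec:thermo} we relate it to the entropy and prove (i)--(iii). Section~\ref{sec:cosmo} proves (iv) and discusses the phase transition. Three technical steps are carried out in the appendices.

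\section{Freund--Rubin compactification}
\label{sec:FR}

We use the conventions of \cite{KM}, with action
\begin{equation}
I=\frac1{16\pi}\int\dd^{p+q}x\sqrt{-G}\Big(R-2\Lambda-\frac1{q!}F^2\Big).
\end{equation}
The backgrounds are
\begin{equation}
\dd s^2=A^2(y)g_{\mu\nu}\dd x^\mu\dd x^\nu+\gamma_{mn}(y)\dd y^m\dd y^n,
\qquad F=f(y)\,\mathrm{vol}_\gamma ,
\end{equation}
where $A>0$ and $g_{\mu\nu}$ is the de Sitter metric with Hubble rate $h>0$. Solutions are the stationary points, at fixed total flux $\Phi=\int_MF$, of
\begin{equation}
\cI[A,\gamma,F]=-\int_MA^p\Big[R_\gamma+p(p-1)\frac{h^2+|\nabla A|^2}{A^2}-2\Lambda-f^2\Big].
\label{eq:I}
\end{equation}
Integrals over $M$ use the measure of $\gamma$ unless another is shown. Variation of $F$ gives $f=bA^{-p}$ with a constant $b\ne0$.

\subsection{Freund--Rubin solution}
\label{sec:round}

The FR solution has $A=1$ and a round internal sphere. We need the following facts about its spectrum \cite{BDM,Martin,HLZ,KM}. The radius is tachyonic for $h>h_0$, and for $q\ge4$ one $l=2$ multiplet is tachyonic for $h<h_2$, where
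\begin{equation}
h_0^2=\frac{2\Lambda(p-2)}{(p-1)^2(p+q-2)},\qquad
h_2^2=\frac{2\Lambda[(p-1)q^2-(3p-1)q+2]}{q(q-3)(p-1)^2(p+q-2)}.
\end{equation}
At the branch point $h=h_2$ this multiplet contains the only massless scalars. The difference $h_2^2-h_0^2$ has the sign of $q^2-5q+2$, so the radius is tachyonic at the branch point exactly when $q\ge5$.

\subsection{Warped solution}
\label{sec:warped}

Let $q\ge3$ and put $n=q-1$. Following the parametrization of \cite{Kinoshita}, define
\begin{equation}
\hat g=A^{2p/(n-1)}\gamma,\qquad \psi=-c\ln A,\qquad c=\sqrt{\frac{p(p+n-1)}{n-1}} .
\end{equation}
Completing the square in $f$, with $b$ held at its background value, we obtain the off-shell identity
\begin{equation}
\cI=\cJ+2b\Phi+\int_MA^p(f-bA^{-p})^2,\qquad
\cJ=-\int_M\mathrm{vol}_{\hat g}\big[\hat R-|\hat\nabla\psi|^2-U(\psi)\big].
\label{eq:square}
\end{equation}
The potential is
\begin{equation}
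U=e^{\alpha\psi}\,[2\Lambda-Z(\psi)],\qquad
Z=p(p-1)h^2e^{2\psi/c}+b^2e^{2p\psi/c},\qquad
\alpha=\frac{2p}{(n-1)c}.
\label{eq:U}
\end{equation}

An $\mathrm{SO}(q)$-invariant solution on $S^q$ has $\hat g=a^2(X)(\dd X^2+\dd\Omega_n^2)$ and $\psi=\psi(X)$, with the poles at $X=\pm\infty$. A prime denotes $\dd/\dd X$. With $H=a'/a$ and $k=\psi'$, the field equations are
\begin{equation}
a^2U=n(n-1)(1-H^2)+k^2,\qquad
H'=H^2-1-\frac{k^2}{n-1},\qquad
k'+(n-1)Hk=\tfrac12a^2U_\psi .
\label{eq:bg}
\end{equation}
If $\psi$ is not constant, uniqueness for these equations implies that $k'\ne0$ at every zero of $k$. Likewise $\dd^2\psi/\dd r^2\neq0$ at the poles, where $\dd r=a\,\dd X$. The number and type of the extrema are therefore constant along any continuous family of warped solutions. The branch emerging from the $l$th zonal harmonic has $l-1$ extrema between the poles.

For an oblate solution we put the equator at $X=0$, so that $k>0$ for $X<0$. Since $H'<0$ at every zero of $H$, we also have $H>0$ for $X<0$. Hence
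\begin{equation}
P=\frac kH,\qquad \epsilon=\frac{P^2}{n-1},\qquad \sigma=\frac{\dot P}{P}
\end{equation}
are smooth even functions of $X$, and $P>0$. Here and below a dot denotes $H^{-1}\dd/\dd X=\dd/\dd\ln a$. At distance $r$ from a pole, $P/r^2$ is a smooth positive even function of $r$, so $\sigma\to2$ there.

In Appendix~\ref{app:ineq} we prove that every oblate solution satisfies
\begin{equation}
\sigma\ge2+\tfrac23\epsilon\qquad\text{everywhere.}
\label{eq:key}
\end{equation}
This inequality is what controls the strongly warped solutions.

\section{Dynamical stability}
\label{sec:dyn}

In this section $M$ and the background are arbitrary, and $q\ge2$.

\subsection{Perturbation}

Let $\mathsf Y(x)$ satisfy $\Box_g\mathsf Y=\mu^2\mathsf Y$. A diffeomorphism along
\begin{equation}
\zeta(y)\,g^{\mu\nu}\partial_\nu\mathsf Y\,\partial_\mu+\mathsf Y\,\eta^m(y)\,\partial_m
\label{eq:diffeo}
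\end{equation}
adds $2A^2(\zeta\nabla_\mu\nabla_\nu\mathsf Y+g_{\mu\nu}\mathsf Y\,\eta\cdot\nabla\ln A)$ to $G_{\mu\nu}$ and $(A^2\partial_m\zeta+\eta_m)\partial_\mu\mathsf Y$ to $G_{\mu m}$. Using it together with the gauge freedom of the form potential, we bring a scalar-type perturbation to the form
\begin{equation}
\delta G_{\mu\nu}=2u\mathsf YA^2g_{\mu\nu},\qquad
\delta G_{\mu m}=0,\qquad
\delta G_{mn}=w_{mn}\mathsf Y,\qquad
\delta F=\dd(\mathsf Y\,\iota_vF).
\label{eq:pert}
\end{equation}
Here $\bx=(u,w,v)$ consists of a function, a symmetric tensor and a vector field on $M$. Since $f$ never vanishes, $\iota_vF$ is a general $(q-1)$-form. A mode of mass squared $\mu^2$ is a nonzero $\bx$ for which (\ref{eq:pert}) solves the linearized equations for every such $\mathsf Y$.

For a block-diagonal metric, the terms of $\sqrt{-G}R$ with external derivatives are, after integration by parts,
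\begin{equation}
\sqrt{-g}\sqrt\gamma\,A^{p-2}\Big[(p-1)(p-2)(\partial\ln A)^2+(p-1)\,\partial\ln A\cdot\gamma^{mn}\partial\gamma_{mn}
+\tfrac14(\gamma^{mn}\partial\gamma_{mn})^2+\tfrac14\partial\gamma^{mn}\cdot\partial\gamma_{mn}\Big].
\end{equation}
The quadratic Lagrangian is therefore proportional to $-\cK(\bx,\bx)(\partial\mathsf Y)^2-\cV(\bx,\bx)\mathsf Y^2$. The symmetric bilinear form $\cV$ is the second-order part of $\cI$, and
\begin{align}
\cK(\bx,\bx)&=\|\bx\|^2-\frac{p-1}{p-2}\int_MA^{p-2}\,T(\bx)^2,\qquad T(\bx)=(p-2)u+\tfrac12\tr w,
\label{eq:K}\\
\|\bx\|^2&=\int_MA^{p-2}\Big[\frac{|w|^2}4+\frac{(\tr w)^2}{4(p-2)}+f^2|v|^2\Big].
\end{align}
Let $\mathfrak G$ be the span of the internal diffeomorphisms $\bd_\eta=(\eta\cdot\nabla\ln A,\mathcal L_\eta\gamma,\eta)$ and of the triples $(0,0,v)$ with $\dv(fv)=0$. Then
\begin{equation}
\cV(\mathfrak G,\cdot)=0,\qquad T(\bd_\eta)=A^{2-p}\dv(A^{p-2}\eta).
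\label{eq:G}
\end{equation}

Variation of the fields kept in (\ref{eq:pert}) gives
\begin{equation}
\cV(\bx,\by)=\mu^2\cK(\bx,\by)\qquad\text{for all }\by .
\label{eq:eigen}
\end{equation}
The traceless part of $\delta R_{\mu\nu}$ is that of $-T\nabla_\mu\nabla_\nu\mathsf Y$, so the traceless external equation is $T=0$. The mixed components of the metric and of the form potential enter the action as connections for internal gauge transformations. Their equations say that $\bx$ is $\cK$-orthogonal to those transformations, which for $\mu^2\ne0$ already follows from (\ref{eq:G}) and (\ref{eq:eigen}). The modes with $\mu^2\ne0$ are thus exactly the solutions of (\ref{eq:eigen}) in
\begin{equation}
\mathfrak P=\{\bx:\ T(\bx)=0,\ \ \cK(\bx,\mathfrak G)=0\}.
\end{equation}
On this space $\cK$ is positive definite.

\subsection{Variational principle}

Write $\bar\zeta=(\zeta,0,0)$ for a variation of the warp factor alone. By (\ref{eq:K}),
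\begin{equation}
\cK(\bar\zeta,\by)=-(p-1)\int_MA^{p-2}\zeta\,T(\by).
\label{eq:Kzeta}
\end{equation}
An embedding coordinate $\mathsf Y$ of de Sitter space obeys $\nabla_\mu\nabla_\nu\mathsf Y=-h^2g_{\mu\nu}\mathsf Y$. For this $\mathsf Y$, the diffeomorphism (\ref{eq:diffeo}) with $\eta=-A^2\nabla\zeta$ preserves the form (\ref{eq:pert}). It follows that $h^2\bar\zeta+\bd_{A^2\nabla\zeta}$ solves (\ref{eq:eigen}) with $\mu^2=-ph^2$, that is,
\begin{equation}
\cV(\bar\zeta,\by)=-p\,\cK(h^2\bar\zeta+\bd_{A^2\nabla\zeta},\by)\qquad\text{for all }\zeta,\by .
\label{eq:identity}
\end{equation}
Taking $\by=\bar\zeta$ gives
\begin{equation}
\cV(\bar\zeta,\bar\zeta)=-p(p-1)\int_M\big[A^p|\nabla\zeta|^2-(p-2)h^2A^{p-2}\zeta^2\big].
\label{eq:Vzeta}
\end{equation}

To find the sign of (\ref{eq:Vzeta}), let $-\dv(A^p\nabla\zeta)=m_g^2A^{p-2}\zeta$ with $m_g^2>0$ and $\int_MA^{p-2}\zeta^2=1$. For $\by=\bd_{A^2\nabla\zeta}$ we have $T(\by)=-m_g^2\zeta$, and the left side of (\ref{eq:identity}) vanishes. Hence
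\begin{equation}
\frac{p-1}{p-2}\,m_g^2\,\big[m_g^2-(p-2)h^2\big]=\|\by\|^2>0 .
\label{eq:Higuchi}
\end{equation}
This is the Higuchi bound for the KK gravitons.\footnote{We do not claim this bound as new. See \cite{HLZ} for unwarped products. With warping it corresponds to the Lichnerowicz estimate in negative effective dimension \cite{Ohta}, applied to a curvature bound of the kind derived in \cite{DDMT}.} So the form (\ref{eq:Vzeta}) is nondegenerate, and it is negative definite on functions with $\int_MA^{p-2}\zeta=0$.

Now consider the perturbations which satisfy the linearization of $\delta\cI/\delta A=0$,
\begin{equation}
\mathfrak C=\{\bx:\ \cV(\bar\zeta,\bx)=0\ \text{ for all }\zeta\}.
\end{equation}
Since (\ref{eq:Vzeta}) is elliptic and nondegenerate, every perturbation is uniquely the sum of some $\bar\zeta$ and an element of $\mathfrak C$. Equations (\ref{eq:Kzeta}) and (\ref{eq:identity}) show that $\mathfrak P\subset\mathfrak C$. In Appendix~\ref{app:gauge} we show that
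\begin{equation}
\mathfrak C=\mathfrak P\oplus\mathfrak G,\qquad
\cV(\bx,\bx)\ge C_1\|\bx\|_{H^1}^2-C_2\,\cK(\bx,\bx)\quad\text{on }\mathfrak P,
\label{eq:split}
\end{equation}
with positive constants $C_1,C_2$.

By (\ref{eq:split}) and Rellich's theorem, $\cV$ has a discrete spectrum relative to $\cK$ on $\mathfrak P$, with finitely many negative eigenvalues. An eigenvector satisfies (\ref{eq:eigen}) for $\by\in\mathfrak P$. It also satisfies it for $\by\in\mathfrak G$ and for $\by=\bar\zeta$, because both sides then vanish. It therefore solves (\ref{eq:eigen}) for all $\by$, and is smooth by elliptic regularity. The min-max principle gives
\begin{equation}
\text{number of tachyons}=\text{maximal dimension of a subspace of $\mathfrak C$ on which $\cV$ is negative definite}.
\label{eq:count}
\end{equation}
Every step commutes with the symmetries of the background, so (\ref{eq:count}) holds separately for each representation of the symmetry group.

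\section{Thermodynamic stability}
\label{sec:thermo}

\subsection{Thermodynamic relations}

Comparing the entropies of two solutions cannot show that either is a local maximum. For that we need the entropy away from equilibrium. The equation $\delta\cI/\delta A=0$ reads
\begin{equation}
R_\gamma+(p-1)(p-2)\frac{h^2-|\nabla A|^2}{A^2}-2(p-1)\frac{\nabla^2A}{A}=2\Lambda+f^2 .
\label{eq:constraint}
\end{equation}
It is the Hamiltonian constraint for time-symmetric initial data with spatial metric $h^{-2}A^2\dd\Omega_{p-1}^2+\gamma$. The form (\ref{eq:Vzeta}) is nondegenerate, so by the implicit function theorem (\ref{eq:constraint}) determines a unique nearby $A$ for every $(\gamma,F)$ near the background. We define $S[\gamma,F]$ as one quarter of the area of the equatorial surface $S^{p-2}\times M$ of these data:
\begin{equation}
S[\gamma,F]=\frac{\Omega_{p-2}}{4h^{p-2}}\int_MA^{p-2},
\end{equation}
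where $\Omega_{p-2}$ is the area of the unit $(p-2)$-sphere. On solutions this is the de Sitter entropy used in \cite{KM}.

Stationarity of (\ref{eq:I}) under constant rescalings of $A$ gives $\cI=-2(p-1)h^2\int_MA^{p-2}$. Thus, whenever (\ref{eq:constraint}) holds,
\begin{equation}
S=-\frac{\Omega_{p-2}}{8(p-1)h^p}\,\cI .
\end{equation}
The variations of $F$ at fixed $\Phi$ are precisely the forms $\dd\iota_vF$. So the Hessian of $S$ at fixed $\Phi$ is a negative multiple of $\cV$ restricted to $\mathfrak C$. Together with (\ref{eq:count}), this proves (i).

\subsection{A criterion for symmetry-breaking instability}
\label{sec:criterion}

We return to the $\mathrm{SO}(q)$-invariant backgrounds of Sec.~\ref{sec:warped}. To use (i) directly we would have to solve the linearized constraint. We now derive a criterion which avoids this.

Let $Y(z)$ be a normalized harmonic of degree $j\ge1$ on the unit $n$-sphere, which has metric $\Omega_{ij}$ and covariant derivative $D_i$. Put
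\begin{equation}
\lambda=j(j+n-1),\qquad m=\lambda-n .
\end{equation}
Thus $m=0$ for a dipole and $m=n+2$ for a quadrupole. We perturb $\psi$ by $\chi Y$ and $\hat g$ to
\begin{equation}
a^2\Big[e^{2\nu Y}\dd X^2+e^{-2\Psi Y}\Omega_{ij}(\dd z^i+\beta D^iY\dd X)(\dd z^j+\beta D^jY\dd X)\Big],
\label{eq:ADM}
\end{equation}
where $\nu,\beta,\Psi,\chi$ depend on $X$. Let $\cQ$ be the second-order part of the functional $\cJ$ in (\ref{eq:square}). For two such perturbations which are smooth on $M$, write
\begin{equation}
\cQ(\bx,\by)=\int\dd X\,a^{n-1}\big(\nu_{\by}E_\nu+\beta_{\by}E_\beta+\Psi_{\by}E_\Psi+\chi_{\by}E_\chi\big),
\label{eq:pairing}
\end{equation}
where the Euler--Lagrange expressions $E$ are evaluated on $\bx$. In terms of
\begin{equation}
\cM=(n-1)(\Psi'+H\nu)-k\chi ,
\end{equation}
Appendix~\ref{app:action} gives
\begin{align}
E_\beta&=\lambda\,[\cM-(n-1)\beta],\label{eq:Eb}\\
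E_\nu&=k^2\nu-k\chi'+(k'-Hk)\chi+m(n-1)\Psi+mH\cM-HE_\beta,\label{eq:En}\\
E_\Psi&=m(n-1)\,[\nu-(n-2)\Psi]\qquad\text{if }\beta=\cM=0.\label{eq:EP}
\end{align}

The criterion is the following. \emph{If $\cQ$ is negative definite on a two-dimensional space of smooth perturbations with $E_\beta=0$, all with the same harmonic $Y$, then there is a multiplet of tachyons transforming like the harmonics of degree $j$.}

To prove it, let $\mathfrak N$ be the space of variations $\delta\ln A=u(X)Y$ of class $H^1(M)$ at fixed $\gamma$. These have $\nu=-\Psi=pu/(n-1)$, $\chi=-cu$ and $\beta=0$. Equation (\ref{eq:square}) gives $\cQ\le\cV$, and $uY$ has zero weighted mean. By (\ref{eq:Vzeta}) and (\ref{eq:Higuchi}), $-\cQ$ is therefore an inner product on $\mathfrak N$, equivalent to that of $H^1$. For a smooth perturbation $\bx$, define $\Pi\bx\in\mathfrak N$ by $\cQ(\bx-\Pi\bx,\mathfrak N)=0$. It solves an elliptic equation on $M$ and is smooth.

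Let $\mathbf B$ range over the pure shifts, that is, the perturbations in which only $\beta$ is nonzero and $\beta$ is smooth with compact support. By (\ref{eq:Eb}), $\cQ(\mathbf B,\mathbf B)\le0$. An element of $\mathfrak N$ is orthogonal to all $\Pi\mathbf B$ exactly when
\begin{equation}
\cM=p(Hu-u')+cku=0 .
\end{equation}
This is a first-order equation, so the closure of $\{\Pi\mathbf B\}$ has codimension at most one in $\mathfrak N$. The given two-dimensional space therefore contains some $\bx\ne0$ with $\Pi\bx$ in that closure.

Put $\by=\bx+\mathbf B-\Pi(\bx+\mathbf B)$. The condition $E_\beta=0$ gives $\cQ(\bx,\mathbf B)=0$, so
\begin{equation}
\cQ(\by,\by)=\cQ(\bx,\bx)+\cQ(\mathbf B,\mathbf B)-\cQ\big(\Pi(\bx+\mathbf B),\Pi(\bx+\mathbf B)\big).
\end{equation}
We can choose $\mathbf B$ to make the last term arbitrarily small, and then $\cQ(\by,\by)<0$.

Finally, supplement $\by$ with the flux perturbation $\delta F=\delta(bA^{-p}\mathrm{vol}_\gamma)$. It is proportional to $Y$, so it preserves $\Phi$. It makes $f-bA^{-p}$ vanish at first order, so $\cV(\by,\cdot)=\cQ(\by,\cdot)$ by (\ref{eq:square}). Now $\by$ is orthogonal to $\mathfrak N$ by construction, and to the variations of $A$ with other harmonics by symmetry. Hence $\by\in\mathfrak C$ and $\cV(\by,\by)<0$. The criterion follows from (\ref{eq:count}).

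\subsection{Stability}

We first show that a point $X_0$ with
\begin{equation}
k(X_0)=0,\qquad mH(X_0)=0
\label{eq:X0}
\end{equation}
supplies one negative direction, supported as close to $X_0$ as we wish. Recall that $k'(X_0)\ne0$ on a warped solution. Let $\bx_0$ have $\nu=\Psi=0$ and $\beta=-k\chi/(n-1)$, where $\chi$ is a bump function with $a^{n-1}k'\chi=1$ at $X_0$. Let $\by_\ell$ have $\Psi=\chi=0$, $\nu=\rho_\ell$ and $\beta=H\rho_\ell$, where $\rho_\ell$ is a smooth approximation to $\delta(X-X_0)$ of width $\ell$. Both have $E_\beta=0$. As $\ell\to0$, Eqs.~(\ref{eq:En}) and (\ref{eq:X0}) give
\begin{equation}
\cQ(\bx_0,\by_\ell)\to1,\qquad
\cQ(\by_\ell,\by_\ell)=\int\dd X\,a^{n-1}\big[k^2+m(n-1)H^2\big]\rho_\ell^2=O(\ell).
\end{equation}
Consequently
\begin{equation}
\bx_\ell=\bx_0-\ell^{-1/2}\by_\ell\qquad\text{satisfies}\qquad\cQ(\bx_\ell,\bx_\ell)\to-\infty .
\label{eq:local}
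\end{equation}

For $j=1$ we have $m=0$, so (\ref{eq:X0}) holds at every extremum between the poles. Two extrema give two negative directions with disjoint supports, and the criterion applies. This proves (iii).

Now take an oblate solution and $j=2$, so that $m=n+2$. The equator satisfies (\ref{eq:X0}) and gives one negative direction $\bx_\ell$. For the second we take the perturbation $\bx_*$ with
\begin{equation}
\Psi=\frac{\epsilon}{m+\epsilon},\qquad
\chi=P(1-\Psi),\qquad
\nu=m\Psi-\dot\Psi,\qquad
\beta=0 .
\label{eq:trial}
\end{equation}
These functions are smooth at the equator, since $P$ is smooth and even and $H$ has a simple zero. Near a pole, $\chi/r^2$, $\Psi/r^4$ and $\nu/r^4$ are smooth and even in $r$. Since $r^2Y$ and $r\,\dd r$ are smooth there, so are $\chi Y$ and $\delta\hat g=-2\Psi Y\hat g+2(\nu+\Psi)Y\dd r^2$.

Using $\epsilon(1-\Psi)=m\Psi$, we find
\begin{equation}
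\cM=(n-1)H\,[\dot\Psi+\nu-\epsilon(1-\Psi)]=0 ,
\end{equation}
so $E_\beta=0$. For $X\ne0$, the second equation of (\ref{eq:bg}) gives $a^{-1}(a\chi/k)'=(1-\Psi)/H^2+\nu$. Therefore
\begin{equation}
E_\nu=k^2\Big[\nu-\frac1a\Big(\frac{a\chi}k\Big)'\Big]+m(n-1)\Psi=-P^2(1-\Psi)+m(n-1)\Psi=0 .
\end{equation}
A diffeomorphism along $\xi(X)Y\partial_X$ has $\Psi=-H\xi$ and $\chi=k\xi$, and lies in the kernel of $\cQ$. Pairing it with $\bx_*$ gives $E_\Psi=PE_\chi$. Since $\Psi+\chi/P=1$, Eqs.~(\ref{eq:pairing}) and (\ref{eq:EP}) yield
\begin{align}
\cQ(\bx_*,\bx_*)&=\int\dd X\,a^{n-1}E_\Psi=m(n-1)\int\dd X\,a^{n-1}(4\Psi-\dot\Psi)\nonumber\\
&=-2m^2(n-1)\int\dd X\,\frac{a^{n-1}\epsilon}{(m+\epsilon)^2}\Big(\sigma-2-\frac{2\epsilon}m\Big).
\label{eq:negative}
\end{align}
Here $m\ge4$ and $\epsilon>0$. By the inequality (\ref{eq:key}), the expression (\ref{eq:negative}) is strictly negative.

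Because $E_\nu=E_\beta=0$ for $\bx_*$, the cross term $\cQ(\bx_*,\bx_\ell)=\cQ(\bx_*,\bx_0)$ does not depend on $\ell$. By (\ref{eq:local}), $\cQ$ is negative definite on the span of $\bx_*$ and $\bx_\ell$ for small $\ell$. The criterion gives a multiplet of tachyons transforming like the harmonics of degree two on $S^{q-1}$, of which there are $(q-1)(q+2)/2$. This proves (ii).

\section{Cosmological implications}
\label{sec:cosmo}

It was suggested in \cite{KM} that a slowly decreasing $\Lambda$ carries the universe from the FR branch to the oblate branch through a second-order transition. Result (ii) rules out this route. One might still hope for a continuous transition to a less symmetric solution. We now exclude that as well.

Let $q\ge4$. By scaling we may fix $\Lambda$ and vary $\Phi$. We consider solutions close to the branch point in a H\"older norm with two derivatives. We fix the internal diffeomorphisms by taking $\delta\gamma$ divergence-free with respect to the round metric \cite{Ebin}. By Sec.~\ref{sec:round}, the kernel of the Hessian is then the $l=2$ multiplet. Up to a diffeomorphism it is
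\begin{equation}
\delta\hat g=0,\qquad \delta\psi=Y_Q\equiv Q_{ab}e^ae^b,\qquad \delta(f-bA^{-p})=0,
\end{equation}
where $e^a$ is the unit position vector in $\mathbb R^{q+1}$ and $Q$ is symmetric and traceless. Indeed, on a round solution of radius $\rho$ we have $U_\psi=0$ and $U=n(n-1)/\rho^2$, so $\delta\psi$ decouples from $\delta\hat g$. The $l=2$ threshold is $-U_{\psi\psi}/2=2(n+2)/\rho^2$.

We use the Lyapunov--Schmidt reduction, solving the constraint and all other equations except those along the kernel. The value of $\cI$ then becomes a smooth $\mathrm{SO}(q+1)$-invariant function
\begin{equation}
W(Q;\Phi)=W_0+\tfrac12W_2\tr Q^2+\tfrac13W_3\tr Q^3+O(|Q|^4),
\end{equation}
where $|Q|^2=\tr Q^2$. Its stationary points are all the nearby solutions, and $Q=0$ is the FR branch. The coefficient $W_2$ has the sign of the $l=2$ mass squared on that branch. By (i), a negative direction of the Hessian $W''$ at a stationary point implies a tachyon.

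At the branch point, the cubic term can be computed along any curve at fixed $\Phi$ tangent to the kernel. We keep $\hat g$ fixed, shift $\psi$ by $Y_Q$, and set $f=(b+\delta b)A^{-p}$, with a constant $\delta b=O(|Q|^2)$ chosen to preserve $\Phi$. By (\ref{eq:square}) the cubic term is $\frac16U_{\psi\psi\psi}\int Y_Q^3$. The integral is a positive multiple of $\tr Q^3$, and $U_{\psi\psi\psi}<0$ by Eq.~(\ref{eq:Nbound}) below. Hence $W_3<0$.

For $q\ge5$ the radius is already tachyonic at the branch point. A strictly positive direction of the entropy Hessian persists under small changes of the background, so all nearby solutions are unstable.

For $q=4$, a stationary point obeys
\begin{equation}
W_2Q+W_3\big(Q^2-\tfrac15\tr Q^2\big)=O(|Q|^3).
\label{eq:bif}
\end{equation}
The bracket vanishes only for $Q=0$, since five nonzero eigenvalues of equal modulus cannot sum to zero. Hence $|W_2|\ge C|Q|$, with a constant $C>0$, for every small solution $Q\ne0$. At such a solution
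\begin{equation}
W''(Q,Q)=-W_2|Q|^2+O(|Q|^4),\qquad \tr W''=14\,W_2+O(|Q|^2).
\end{equation}
The first relation uses (\ref{eq:bif}). The second holds because the space of $Q$ has dimension 14 and carries no invariant linear function. One of the two quantities is negative, whichever sign $W_2$ has. This proves (iv). In particular, no stable de Sitter solution lies near the branch point on the side where the $l=2$ mode is tachyonic.

The same expansion shows how our results fit with those of \cite{KM}. For any $q\ge4$, the $\mathrm{SO}(q)$-invariant branch is
\begin{equation}
Q=\varepsilon\,\mathrm{diag}(1,\dots,1,-q),\qquad \varepsilon=\frac{W_2}{(q-1)W_3}+O(W_2^2).
\end{equation}
For $W_2<0$ we have $\varepsilon>0$, so $A$ is smallest at the equator and the solution is oblate. By Sec.~\ref{sec:warped} it remains oblate as the symmetric warped branch is continued. To leading order the nonzero eigenvalues of $W''$ on this branch are
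\begin{equation}
-W_2\quad(j=0),\qquad\qquad \frac{q+1}{q-1}\,W_2\quad(j=2).
\end{equation}
The first is the mode which was seen in \cite{KM} to be stabilized by warping. The second is the multiplet of result (ii). Close to the branch point, warping makes it more unstable than on the round sphere.

\section{Discussion}

We have shown that the Hessian of the de Sitter entropy counts the scalar tachyons of any warped Freund--Rubin de Sitter compactification. The correct thermodynamic condition is local maximality of the entropy, to second order, among all constrained data. The oblate solutions of \cite{KM} have more entropy than the round ones with the same flux, but they are saddle points. Likewise, any oblate de Sitter end state reached in an $\mathrm{SO}(q)$-symmetric evolution, as in \cite{CEJ}, is linearly unstable once the symmetry is relaxed. Result (iii) covers the de Sitter parts of the $l\ge3$ branches of \cite{Lim,DZ}.

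The functional $\cJ$ is also the action for oscillating Coleman--De Luccia instantons, whose inhomogeneous negative modes have been studied numerically \cite{DW}. A negative direction of $\cJ$ does not by itself give a KK tachyon, since $\cJ$ is negative on the whole unphysical space $\mathfrak N$. The criterion of Sec.~\ref{sec:criterion} supplies the missing step.

Our results fall short of a full classification. Among warped $\mathrm{SO}(q)\times\mathbb Z_2$-invariant solutions, (ii) and (iii) leave only the prolate ones, whose warp factor increases from the poles to the equator. These were found numerically to be unstable for $p=q=4$ \cite{KM}, but we have proved their instability only near the branch point. Away from that point we have not treated solutions with less symmetry than $\mathrm{SO}(q)$, or reflection-asymmetric solutions with fewer than two extrema between the poles. The nonlinear end state of the new instability also remains to be found.

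\appendix

\section{Gauge}
\label{app:gauge}

Here we prove (\ref{eq:split}). Let $\bx\in\mathfrak C$. Equations (\ref{eq:Kzeta}) and (\ref{eq:identity}) with $\zeta=1$ give $\int_MA^{p-2}T(\bx)=0$. By (\ref{eq:G}) we can therefore add some $\bd_\eta$ to set $T(\bx)=0$.

Let $\mathfrak G_0$ be the part of $\mathfrak G$ with $T=0$, and minimize $\|\bx+\mathbf g\|$ over $\mathbf g=\bd_\eta+(0,0,v)\in\mathfrak G_0$. By Korn's inequality this norm controls $\eta$ in $H^1$, up to the finite-dimensional space of Killing fields. It then controls $v$ in $L^2$, so a minimizer exists. Its equations are a Stokes system for $\eta$, coupled at lower order to a weighted Hodge decomposition for $v$, so it is smooth.

Replace $\bx$ by $\bx+\mathbf g$. Then $T(\bx)=0$ and $\cK(\bx,\mathfrak G_0)=0$. Equation (\ref{eq:identity}) gives $\cK(\bx,\bd_{A^2\nabla\zeta})=0$ for every $\zeta$. Any vector field can be written as $A^2\nabla\zeta+\eta_0$ with $\dv(A^{p-2}\eta_0)=0$, so $\bx\in\mathfrak P$. Finally $\mathfrak P\cap\mathfrak G=0$, because $\cK$ is positive definite on $\mathfrak P$.

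For the estimate, the terms of $\cV$ quadratic in derivatives are the integral of $A^p$ times
\begin{equation}
\tfrac14|\nabla w|^2-\tfrac12|\dv w|^2+\tfrac12\dv w\cdot\nabla\tr w-\tfrac14|\nabla\tr w|^2
+p\nabla u\cdot(\dv w-\nabla\tr w)-p(p-1)|\nabla u|^2+f^2(\dv v)^2 .
\label{eq:principal}
\end{equation}
On $\mathfrak P$ we have $\tr w=-2(p-2)u$. The condition $\cK(\bx,\bd_\eta)=0$ gives $\dv w=2\nabla u$ up to terms without derivatives. So (\ref{eq:principal}) reduces, up to lower order, to
\begin{equation}
\tfrac14|\nabla w|^2+(p-2)|\nabla u|^2+f^2(\dv v)^2 .
\end{equation}
Orthogonality to the rest of $\mathfrak G$ says that $A^{p-2}fv$ is a gradient, so the curl of $v$ is bounded by a multiple of $|v|$. The div-curl estimate then controls $\nabla v$, and the inequality in (\ref{eq:split}) follows. The same computation on symbols shows that (\ref{eq:eigen}), together with the conditions defining $\mathfrak P$, is an overdetermined elliptic system.

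\section{Quadratic action}
\label{app:action}

Radial decompositions of this kind are standard for cosmological instantons; see for example \cite{LW}. Let $L=ae^{\nu Y}$ be the lapse of (\ref{eq:ADM}) and $\Sigma$ a surface of constant $X$. Up to total derivatives,
\begin{equation}
\cJ=-\int\dd X\int_\Sigma L\,\big[R_\Sigma+K^2-K^i{}_jK^j{}_i-(\partial_\perp\psi)^2-|\nabla_\Sigma\psi|^2-U\big],
\end{equation}
where
\begin{align}
LK^i{}_j&=(H-\Psi'Y+\beta\Psi|DY|^2)\,\delta^i_j-\beta D^iD_jY,\qquad
L\,\partial_\perp\psi=k+\chi'Y-\beta\chi|DY|^2,\nonumber\\
R_\Sigma&=(n-1)a^{-2}e^{2\Psi Y}\big[n-2\lambda\Psi Y-(n-2)\Psi^2|DY|^2\big].
\end{align}
On the unit sphere, $\int Y^2=1$, $\int|DY|^2=\lambda$ and $\int[(D^2Y)^2-|DDY|^2]=(n-1)\lambda$. Put $s_1=\nu+n\Psi$, $s_2=\nu-(n-2)\Psi$ and $s_3=\nu-n\Psi$. The second-order part is
\begin{align}
\cQ=\int\dd X\,a^{n-1}\Big\{&\chi'^2-n(n-1)\Psi'^2-2s_1\big[n(n-1)H\Psi'+k\chi'\big]
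-\tfrac12\big[n(n-1)H^2-k^2\big]s_1^2\nonumber\\
&-\tfrac12n(n-1)s_2^2+a^2\big(\tfrac12Us_3^2+U_\psi s_3\chi+\tfrac12U_{\psi\psi}\chi^2\big)\nonumber\\
&+\lambda\big[\chi^2+2(n-1)\nu\Psi-(n-1)(n-2)\Psi^2+2\beta\cM-(n-1)\beta^2\big]\Big\}.
\end{align}
Variation of $\beta$ gives (\ref{eq:Eb}). Varying $\nu$ and $\Psi$, and eliminating $U$, $U_\psi$ and $H'$ with (\ref{eq:bg}), we obtain
\begin{align}
E_\nu&=k^2\nu-k\chi'+(k'-Hk)\chi+m(n-1)\Psi-nH\cM+\lambda(n-1)H\beta,\\
E_\Psi\big|_{\beta=0}&=n\big[\cM'+(n-1)H\cM\big]+m(n-1)s_2 .
\end{align}
These give (\ref{eq:En}) and (\ref{eq:EP}).

\section{An inequality for oblate solutions}
\label{app:ineq}

Here we prove (\ref{eq:key}). We set $m=n+2$.

\subsection{The potential}

Where $U>0$, define $N(\psi)=-(n-1)U_{\psi\psi}/(2U)$. We claim that
\begin{equation}
N\ge2\quad\Longrightarrow\quad N_\psi>\alpha N .
\label{eq:Nbound}
\end{equation}
Put $\vartheta=Z_\psi/(2\Lambda-Z)>0$ and $\kappa=Z_{\psi\psi}/Z_\psi>0$. Since $Z_\psi$ is a sum of exponentials with positive coefficients, $\kappa_\psi\ge0$. From (\ref{eq:U}),
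\begin{equation}
\frac{U_\psi}U=\alpha-\vartheta,\qquad
\vartheta_\psi=\vartheta(\vartheta+\kappa),\qquad
N=\frac{n-1}2(\Theta-\alpha^2),\qquad\Theta\equiv(2\alpha+\kappa)\vartheta .
\end{equation}
We have $\alpha^2=4p/[(n-1)(p+n-1)]<4/(n-1)$, so $N\ge2$ implies $\Theta>2\alpha^2$. This forces $\vartheta+\kappa>\alpha$, since otherwise $\Theta\le(3\alpha-\vartheta)\vartheta\le2\alpha^2$. Hence $\Theta_\psi\ge(\vartheta+\kappa)\Theta>\alpha\Theta$, which proves (\ref{eq:Nbound}).

At the branch point $U_\psi=0$ and $N=2m/n$. So $U_{\psi\psi\psi}<0$ there, as used in Sec.~\ref{sec:cosmo}.

\subsection{A gradient bound}

From now on we work on the half $X<0$ of an oblate solution. Put
\begin{equation}
t=1-H^2,\qquad E=\frac{k^2}{n-1}=\epsilon H^2 .
\end{equation}
The first two equations of (\ref{eq:bg}) give
\begin{equation}
a^2U=(n-1)(nt+E),\qquad \dot t=2(t+E),\qquad \dot E=2\sigma E-2\epsilon(t+E).
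\label{eq:tE}
\end{equation}
At the equator $a^2U=n(n-1)$. Since $\psi$ is largest there and $Z$ is increasing, $U>0$ on the whole solution. Next, $t/a^2$ is increasing by (\ref{eq:tE}), and at the pole it equals $U/[n(n-1)]$. Hence $t>0$.

Define $\omega=E/t$ and $\varrho=Hk/t$. The last equation of (\ref{eq:bg}) gives
\begin{equation}
\dot\varrho=-(1+\omega)P+\frac{n-1}2\,\frac{U_\psi}U\,(n+\omega)-(n+1+2\omega)\varrho .
\end{equation}
As $U_\psi/U<\alpha$, the right side is negative whenever $\varrho=(n-1)\alpha/2$. At the pole, regularity gives
\begin{equation}
\varrho=\frac{n(n-1)}{2(n+1)}\,\frac{U_\psi}{U}<\frac{(n-1)\alpha}2 .
\end{equation}
So $\varrho<(n-1)\alpha/2$ throughout. Since $\omega=P\varrho/(n-1)$, we conclude that
\begin{equation}
2\omega<\alpha P .
\label{eq:grad}
\end{equation}

\subsection{Proof of the inequality}

Let $s=\sigma-2-\frac23\epsilon$. We must show that $s\ge0$. The last equation of (\ref{eq:bg}) can be written as
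\begin{equation}
\tfrac12a^2U_\psi=P\,\Gamma,\qquad
\Gamma=H^2(\sigma+n)-1-E=H^2(m+s)-1-\tfrac13E .
\end{equation}
Differentiating gives $\frac12a^2U_{\psi\psi}=\dot\Gamma+(\sigma-2)\Gamma$. By (\ref{eq:tE}),
\begin{align}
\dot\Gamma&=H^2\dot s-2(t+E)(m+s)-\tfrac23\sigma E+\tfrac23\epsilon(t+E),\nonumber\\
(\sigma-2)\Gamma&=s\Gamma+\tfrac23\big[(m+s)E-\epsilon-\tfrac13\epsilon E\big].
\end{align}
We add these and use $\epsilon t=\epsilon-E$. The terms proportional to $\epsilon$ and to $\epsilon E$ cancel, which is the reason for the coefficient $2/3$ in (\ref{eq:key}). What remains is
\begin{equation}
Hs'+\big[\Gamma-2(t+E)\big]s
=\tfrac12a^2U_{\psi\psi}+2mt+\big(\tfrac43m+2\big)E
=(nt+E)\big[\mathcal G(\omega)-N(\psi)\big],
\label{eq:s}
\end{equation}
where
\begin{equation}
\mathcal G(\omega)=\frac{2m+(\frac43m+2)\omega}{n+\omega}\ge\frac{2m}n,\qquad
0<\frac{\dd\mathcal G}{\dd\omega}=\frac{4(n+3)(n-1)}{3(n+\omega)^2}<\frac{4m}{3n}.
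\label{eq:Gbound}
\end{equation}

Let $J>0$ be an integrating factor for (\ref{eq:s}), with $J'/J=[\Gamma-2(t+E)]/H$. As $X\to-\infty$ we have $J'/J\to n+1$. As $X\to0^-$ we have $J'/J\sim3/X$. In both limits $J\to0$, while $s$ stays bounded.

Suppose that $s<0$ somewhere, and take a maximal interval in $X<0$ on which this holds. Then $Js$ is negative inside the interval and tends to zero at both ends. Its derivative has the sign of $\mathcal G-N$, which must therefore be negative at some point and positive at a later one. So the interval contains a point where
\begin{equation}
\mathcal G=N,\qquad \dot{\mathcal G}\ge\dot N .
\label{eq:contra}
\end{equation}
At that point $s<0$, so (\ref{eq:tE}) and (\ref{eq:grad}) give
\begin{equation}
\dot\omega=2\omega\Big(\sigma-1-\frac t{H^2}-\epsilon-\omega\Big)<2\omega<\alpha P .
\end{equation}
Also $N=\mathcal G\ge2m/n>2$, so (\ref{eq:Nbound}) applies. Using (\ref{eq:Gbound}) and $\dot\psi=P$, we find
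\begin{equation}
\dot{\mathcal G}<\frac{4m}{3n}\,\alpha P<\alpha NP<\dot N .
\end{equation}
This contradicts (\ref{eq:contra}). Hence $s\ge0$ for $X<0$, and by continuity and reflection symmetry everywhere. This proves (\ref{eq:key}).

\end{document}
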